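# Exact scaling of reunion fluctuations for directed polymers with random interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine rigorously, at every disorder strength Δ, how the variance of the quenched reunion probability decays with the length N at the annealed unbinding point. We treat (A1) two chains in 1+1 dimensions, (A2) two chains in 2+1 dimensions, and (B) three chains in 1+1 dimensions. For A2 and B the variance is $N^{-\phi+o(1)}$, with $\phi\in(1,2]$ continuous in Δ. Binary disorder gives $\phi=2$, an explicit amplitude, and no disorder induced transition. For Gaussian disorder, φ decreases strictly from 2 towards 1 beyond an explicit threshold. For A1 an exact sum rule gives $\phi=1$, and $\Delta^2N$ times the variance tends to a step function of $\Delta^2\ln N$.

---

In a system with quenched disorder, averages of partition functions can be dominated by rare samples. They may then say little about thermal probabilities, which are ratios of partition functions. Directed polymers with a random contact interaction are a simple setting for this question. Renormalization group (RG) arguments predict a disorder induced transition when the pure interaction is marginal [1], and marginal relevance of disorder for two chains in 1+1 dimensions [1,2].

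Mukherji, Bhattacharjee and Baumgärtner [3] tested these predictions numerically on the variance $\langle P(N)^2\rangle_c$ of the reunion probability, using binary disorder. For A2 and B they reported the form $N^{-2}\mathcal G((\Delta-\Delta_c^{dis})N)$, with a transition at $\Delta_c^{dis}<0.05$. For A1 they reported a prefactor $N^{-\phi}$ with $\phi=0.57\pm0.03$. Here we find the decay exponent in all three cases, for every Δ. The value 2 is confirmed for binary disorder, but the reported transition and the value 0.57 are not.

We use the lattice models of Ref. [3]. In A1 and A2 the relative coordinate in $\mathbb Z^d$ ($d=1,2$) stays put with probability $4/(2d+4)$ and moves to each neighbour with probability $1/(2d+4)$. A contact is a visit to the origin. In B three walks take independent steps $\pm1$, and a contact is a triple meeting. All chains start together. At the annealed unbinding point, a contact at length $n$ has weight
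$$w_n=e^{\Delta\omega_n-\lambda},\qquad \lambda=\ln\langle e^{\Delta\omega}\rangle .$$
The $\omega_n$ are independent and identically distributed, with mean 0, variance 1 and all exponential moments finite. Binary disorder means $\omega=\pm1$. We put $\zeta_n=w_n-1$ and $\sigma^2=\langle\zeta^2\rangle$. The symbols $\langle\cdot\rangle$, $\mathbb P$ and $\|\cdot\|_p$ refer to the disorder, and $\mathcal F_n$ is generated by $w_1,\dots,w_n$.

For free chains, with law $\mathbf P$, the contacts $0=\tau_0<\tau_1<\cdots$ form a recurrent renewal process. Write $K(n)=\mathbf P(\tau_1=n)>0$, $\bar K(n)=\mathbf P(\tau_1>n)$ and $u(n)=\mathbf P(n\in\tau)$. In A2 and B the relative walk is planar, symmetric and aperiodic. The local limit theorem and Ref. [4] give
$$u(n)=\frac an+O(n^{-2}),\qquad K(n)\sim\frac1{an\ln^2n},\qquad \bar K(n)\sim\frac1{a\ln n},\tag1$$
with $a=2/\pi$ for A2 and $a=2/(\sqrt3\pi)$ for B. In A1,
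$$u(n)^2\sim\frac3{2\pi n},\qquad K(n)\sim(6\pi)^{-1/2}n^{-3/2}.\tag2$$

The random system is the disordered pinning model. Multiply each contact weight by $e^h$, and let $h_c(\Delta)\in[0,\lambda]$ be the largest $h$ at which the quenched free energy vanishes. For A2 and B, $h_c=0$ for all Δ [5]. For A1 we use the following results [6,7]:
$$h_c(\Delta)>0\ \text{ for all }\Delta>0,\qquad \lim_{\Delta\to0}\Delta^2\ln h_c(\Delta)=-\pi/3 .\tag3$$

Other work treats the square integrable regime [8], the subcritical weak coupling limit [9], and the number of contacts in the unbound phase [10]. For polymers in a bulk random medium in $d\ge3$, Junk and Lacoin developed the theory of a critical moment exponent and of point-to-point moment bounds [11]. Viveros [12] studied weak disorder at all temperatures for bulk polymers with very heavy tailed steps. To our knowledge, the fluctuation exponents below have not been obtained before.

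The reunion and survival partition functions $Z_n$ and $S_n$, and the reunion probability $P(n)$, are defined by $Z_0=1$ and
$$Z_n=w_n\hat Z_n,\quad \hat Z_n=\sum_{j<n}Z_jK(n-j),\quad S_n=\sum_{j\le n}Z_j\bar K(n-j),\quad P(n)=\frac{Z_n}{S_n}.$$
We write $Z_{m,n}$ for $Z_{n-m}$ built from $w_{m+1},\dots,w_n$. With $Q_n=\hat Z_n/S_{n-1}\in(0,1]$,
$$S_n=S_{n-1}+\zeta_n\hat Z_n=S_{n-1}(1+\zeta_nQ_n),\qquad P(n)=\frac{w_nQ_n}{1+\zeta_nQ_n}.\tag4$$
Thus $S_n$ is a martingale of mean one. Also $S_n\ge\bar K(n)$ and $\langle Z_n\rangle=u(n)$.

Since $Z_{n+k}\ge Z_nZ_{n,n+k}$, the moments $m_n(p)=\langle Z_n^p\rangle$ are supermultiplicative. If they are bounded in $n$, they are therefore all at most 1.

For $I=\{i_1<\dots<i_r\}$ put $\zeta_I=\prod\zeta_{i_l}$ and $u(I)=\prod u(i_l-i_{l-1})$, with $i_0=0$. Expanding $w=1+\zeta$ gives
$$S_n=\sum_{I\subset[1,n]}\zeta_Iu(I),\qquad \hat Z_n=\sum_{I\subset[1,n-1]}\zeta_Iu(I\cup\{n\}).\tag5$$
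By orthogonality,
$$\sigma^2\langle\hat Z_n^2\rangle=\sum_{r\ge1}(\sigma^2u^2)^{*r}(n),\tag6$$
where the convolutions run over positive integers.

We begin with A2 and B. Define
$$\kappa(\Delta)=\sup\{p\ge1:\ m_n(p)\le1\text{ for all }n\},\qquad \phi=\min(2,\kappa),\qquad R=\sum_{n\ge1}u(n)^2 .$$

**Theorem 1 (A2 and B).**

(i) For every $\Delta>0$ we have $\kappa>1$ and
$$\langle P(N)^2\rangle_c=N^{-\phi+o(1)}.$$
Moreover, $\langle P(N)^q\rangle=N^{-\min(q,\kappa)+o(1)}$ whenever $q\ge1$ and $\min(q,\kappa)\le2$. The martingale $S_N$ is bounded in $L^p$ for $1<p<\phi$.

(ii) The exponent φ is continuous in Δ, and equals 2 if and only if $\sigma^2R\le1$. If $\sigma^2R<1$, then
$$N\langle P(N)\rangle\to a,\qquad N^2\langle P(N)^2\rangle_c\to\frac{a^2\sigma^2(1+R)}{1-\sigma^2R}.\tag7$$

(iii) For binary disorder, (7) holds for every Δ, with $\sigma=\tanh\Delta$. For Gaussian disorder put $\Delta_2^2=\ln(1+1/R)$. Then φ is strictly decreasing on $[\Delta_2,\infty)$, where $1<\phi\le1+\Delta_2^2/\Delta^2$.

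The proof takes four lemmas. The first shows that a moment above the first stays under control, however strong the disorder. It uses size biasing [13] and fractional moment coarse graining [6,14]. Its main point is a count of long loops on many scales.

**Lemma 1.** For every Δ there is $p_0\in(1,2]$ with $\sum_km_k(p_0)<\infty$.

*Proof.* Let $0<\theta\le1$. Write one factor of $Z_k^{1+\theta}$ as an average over τ, and use $\prod_{n\in\tau\cap[1,k]}w_n$ as a probability density. Jensen's inequality gives
$$m_k(1+\theta)\le\mathbf E\Big[1_{k\in\tau}\Big(\mathbf E'\big[1_{k\in\tau'}(1+\sigma^2)^{|\tau\cap\tau'\cap[1,k]|}\big]\Big)^\theta\Big],$$
where $\tau'$ is an independent copy of τ.

Put $X_i=\ln(\tau_i-\tau_{i-1})\ge0$, $X_I=\max_{i\in I}X_i$ and $X_\emptyset=0$. By (1), $\mathbf P(X_i>x)\ge c/(1+x)$. Expand the power of $1+\sigma^2$ at $k=\tau_j$ and use $u(n)\le C/n$. For some $\gamma\ge1$ this gives
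$$\sum_km_k(1+\theta)\le\sum_{j\ge1}\mathbf EY_j^\theta,\qquad Y_j=\sum_\pi\prod_{I\in\pi}\gamma e^{-X_I},$$
where π runs over the partitions of $\{1,\dots,j\}$ into intervals.

Call the right ends of these intervals cuts. Divide the indices into cells of length $\ell$, and call a cell visited if it contains a cut. The cut set $J$ of a visited cell splits it into pieces. Let $H(J)$ be the sum of $X_I$ over those pieces, and put
$$W=\sum_{J\ne\emptyset}\gamma^{|J|}e^{-H(J)/3}.$$

An interval of π consists of at most two pieces and at most one run of unvisited cells. Its maximum is at least one third of the sum of their maxima. Bound the contribution of the last visited cell by $(1+\gamma)^\ell$, and sum over the number $v$ of visited cells and their positions. Subadditivity of $x^\theta$ and independence give
$$\sum_j\mathbf EY_j^\theta\le\ell(1+\gamma)^{\theta\ell}\sum_{v\ge1}\rho^v(\mathbf EW^\theta)^{v-1},\qquad \rho=\sum_{m\ge0}\mathbf Ee^{-\theta X_{[1,m\ell]}/3}.\tag8$$
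Take $\theta=\Lambda/\ell$ with $\Lambda\ge1$. Splitting at $X_{[1,m\ell]}=\ell\sqrt m$ gives
$$\rho\le1+\sum_{m\ge1}\big(e^{-c\sqrt m/2}+e^{-\sqrt m/3}\big),$$
uniformly in Λ and $\ell$. It remains to make $\mathbf EW^\theta$ small.

We have $W\le e^{-X_{[1,\ell]}/6}W'$, where $W'=\sum_J\gamma^{|J|}e^{-H(J)/6}\le(1+\gamma)^\ell$. We claim that
$$\ell^{-1}\ln^+W'\to0\quad\text{in probability},\tag9$$
as $\ell\to\infty$ through powers of 2.

Fix $\eta\in(0,1/2)$. The sets with $|J|\le\eta\ell$ contribute at most $e^{\epsilon(\eta)\ell}$ to $W'$, where $\epsilon(\eta)\to0$ as $\eta\to0$.

For the other sets, choose a power of two $k_0$ with $e^{-ck_0/2}\le\eta/4$. For each $s=1,\dots,s_0$, divide the cell into boxes of length $k_02^s$. A box fails to contain some $X_i\ge2^s$ with probability at most $\eta/4$. So, with probability tending to one, the failing fraction is at most $\eta/2$ for every $s\le s_0$.

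On this event consider any $J$ with $|J|>\eta\ell$. It meets at least a fraction η of the boxes. Hence at least $\eta\ell/(2k_02^s)$ boxes contain both a cut and some $X_i\ge2^s$. A piece meets at most two boxes that contain cuts, so at least $\eta\ell/(4k_02^s)$ pieces have maximum at least $2^s$. Therefore
$$H(J)\ge\sum_{s=1}^{s_0}2^{s-1}\frac{\eta\ell}{4k_02^s}=\frac{s_0\eta\ell}{8k_0}.$$
Choose $s_0\ge48k_0\eta^{-1}\ln(1+\gamma)$. These sets then contribute at most 1 to $W'$, which proves (9).

Since $(W')^\theta\le(1+\gamma)^\Lambda$, we can use (9) and split at $X_{[1,\ell]}=\ell/\sqrt\Lambda$ to obtain
$$\limsup_{\ell\to\infty}\mathbf EW^\theta\le e^{-c\sqrt\Lambda}+e^{-\sqrt\Lambda/6}.$$
Taking Λ large, and then $\ell$ large, makes (8) converge. ∎

The next lemma is a finite size criterion. Related point-to-point bounds for bulk disorder appear in Ref. [11]. Put $f_L(p)=\sum_{k=L}^{3L}m_k(p)$.

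**Lemma 2.** There is $c_0>0$, depending only on the walk, with the following property. If $1<p\le2$ and $f_L(p)<c_0(p-1)$ for some $L\ge1$, then $m_N(p)=O(N^{-p})$.

*Proof.* For $n\le N-L$, let $Z^L_{n,N}$ be the conditional average of $Z_{n,N}$ given the last $L$ weights. Put $t_k=\langle(Z^L_{0,k})^p\rangle$ for $k\ge L$. Revealing the other weights in order gives the martingale decomposition
$$Z_N=Z^L_{0,N}+\sum_{n=1}^{N-L}\zeta_n\hat Z_nZ^L_{n,N}.$$
For martingale differences and $1\le p\le2$, the von Bahr–Esseen inequality [15] states that $\langle|\sum d_n|^p\rangle\le2\sum\langle|d_n|^p\rangle$. Since $\langle|\zeta|^p\rangle\le2\langle w^p\rangle$, it gives
$$m_N\le2t_N+4\sum_{n=1}^{N-L}m_nt_{N-n}.\tag{10}$$

Let $k=M+L$ with $M\ge L$. Decomposing at the first contact after $M$,
$$Z^L_{0,k}=\sum_{j=1}^L\rho_M(j)\,w_{M+j}Z_{M+j,k},\qquad \rho_M(j)=\sum_{i=0}^Mu(i)K(M+j-i).$$
By (1), the terms $i>M/2$ sum to order $M^{-1}[\bar K(j-1)-\bar K(j-1+\lceil M/2\rceil)]$. The remaining terms sum to order $1/(M\ln(M+1))$, which is the order of $M^{-1}\bar K(j-1+\lceil M/2\rceil)$. Thus $\rho_M(j)\asymp\bar K(j-1)/M$.

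It follows that $t_k\asymp\Gamma_Lk^{-p}$ for $k\ge2L$, where $\Gamma_L$ is independent of $k$ and the implied constants depend only on the walk. Jensen's inequality gives $t_k\le m_k$. Comparing the range $k>3L$ with $2L\le k\le3L$, we get
$$\sum_{k\ge L}t_k\le Cf_L(p)/(p-1).$$

Choose $c_0$ so that $4\sum t_k\le1/8$. Summing (10) first gives $\sum m_n<\infty$. Splitting its sum at $n=N/2$ then gives
$$N^pm_N\le C+\tfrac12\max_{n\le N}n^pm_n,$$
which proves the bound. ∎

**Lemma 3.** If $1<p<\phi$, then $m_N(p)=O(N^{-p})$.

*Proof.* Lemmas 1 and 2 give the bound at $p_0$, and Jensen's inequality gives it for $p<p_0$. In particular $\kappa\ge p_0>1$. Now let $p_0<p<p_1<p_2<\kappa$.

Let $Z_k^{(j)}$ be the part of $Z_k$ with exactly $j$ contacts in $[1,k]$, and put $\alpha_j=\sum_{k\le3L}\langle(Z_k^{(j)})^{p_1}\rangle$. Cutting a path after every $j$-th contact is a unique decomposition. Using $(\sum x_i)^{p_1}\ge\sum x_i^{p_1}$, we obtain for every $r$
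$$\alpha_j^r\le\sum_{n=1}^{3rL}m_n(p_1)\le3rL.$$
Hence $\alpha_j\le1$. Paths with at most $D$ contacts therefore satisfy
$$\sum_{k=L}^{3L}\langle(Z_k^{\le D})^{p_1}\rangle\le D^{p_1-1}\sum_{j\le D}\alpha_j\le D^{p_1}.$$

Take $D=\lceil\ln^3L\rceil$. For $k\le3L$, the remainder $Z_k^{>D}$ has mean at most $(1-\bar K(3L))^D\le e^{-c\ln^2L}$, and $p_2$-th moment at most 1. By Hölder's inequality its $p_1$-th moment is at most $e^{-c'\ln^2L}$.

So $f_L(p_1)=O((\ln L)^{3p_1})$, while $f_L(p_0)=O(L^{1-p_0})$. Hölder's inequality between $p_0$ and $p_1$ gives $f_L(p)\to0$, and Lemma 2 applies. ∎

The matching lower bound comes from a favourable stretch of logarithmic length at the end of the chain.

**Lemma 4.** For $q\ge1$, $\langle P(N)^q\rangle\ge N^{-\min(q,\kappa)-o(1)}$.

*Proof.* By Markov's inequality there is $y$ with the following property. For $n<N$, conditionally on $\mathcal F_n$, both $w_N\ge1/y$ and $S_N\le yS_n$ hold with probability at least $1/2$. Since $Z_N\ge Z_nK(N-n)w_N$,
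$$\mathbb P\big(P(N)\ge y^{-2}K(N-n)P(n)\mid\mathcal F_n\big)\ge\tfrac12 .\tag{11}$$
Taking $n=0$ gives the lower bound $N^{-q-o(1)}$.

Let $p>\kappa$, and choose $n_0$ with $m_{n_0}(p)>1$. Since $m_{n_0}(1)<1$, there is $p'\in(1,p)$ with $m_{n_0}(p')=1$. Under the law tilted by $Z_{n_0}^{p'}$, the variable $\ln Z_{n_0}$ has positive mean, by convexity. Apply the law of large numbers under this tilt to a product of independent blocks. For large $t$, this gives a length $m=O(\ln t)$ with $\mathbb P(Z_m\ge t)\ge t^{-p}$.

Take $t=N^{1+\epsilon}$ and $n_1=N-m$. By (11) and independence, with probability at least $t^{-p}/2$ we have both $P(n_1)\ge y^{-2}K(n_1)$ and $Z_{n_1,N}\ge t$. On this event, for large $N$,
$$S_N\ge Z_{n_1}Z_{n_1,N}\ge2S_{n_1}.$$
Since $S_{n-1}/S_n\ge1-P(n)$, some $n\in(n_1,N]$ then has $P(n)\ge1/(2m)$.

Apply (11) at the first such $n$, unless it equals $N$. We find $P(N)\ge cm^{-3}$ with probability at least $t^{-p}/4$. Let $\epsilon\to0$ and $p\downarrow\kappa$. ∎

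*Proof of Theorem 1.* (i) We have $P(N)\le\min(1,Z_N/\bar K(N))$. Hence $\langle P(N)\rangle=O(\ln N/N)$. By Lemma 3, $\langle P(N)^q\rangle=O((\ln N/N)^p)$ for $1<p<\min(q,\phi)$. With Lemma 4 this gives the moment exponents. The $L^p$ bound on $S_N$ follows from (4), Lemma 3 and the von Bahr–Esseen inequality.

If $\kappa<2$, the squared mean is negligible and the variance exponent follows. If $\kappa\ge2$, only the lower bound on the variance remains. By (4), the conditional variance of $P(N)$ given $\mathcal F_{N-1}$ is at least $cQ_N^2$ when $Q_N\le1/2$. Now $Q_N\ge K(N)/S_{N-1}$ and $\langle Q_N\rangle\to0$. So $K(N)/4\le Q_N\le1/2$ with probability at least $1/2$ for large $N$, and the variance is at least $N^{-2-o(1)}$.

(ii) Each $m_n(p)$ is continuous in Δ and $p$. The condition $m_n(p)>1$ is open, so φ is upper semicontinuous. If $1<p<\phi$, the strict inequality of Lemma 2 holds for some $L$, by Lemma 3. It persists for nearby Δ, giving $\kappa\ge p$ there. So φ is continuous.

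If $\sigma^2R\le1$, the right side of (6) is a renewal probability. Then $m_n(2)$ is bounded and $\kappa\ge2$. If $\sigma^2R>1$, the generating function of (6) diverges inside the unit disc. Then some $m_n(2)$ exceeds 1, and $\kappa<2$.

Let $\sigma^2R<1$. Then (6) is summable, so Lemma 2 gives $m_k(2)=O(k^{-2})$. We factorize $Z_N$ as in Sinai's local limit theorem [16]. Put $n=\lfloor\sqrt N\rfloor$ and $U=w_N\tilde S$, where $\tilde S$ is $S_n$ built from $w_{N-1},\dots,w_{N-n}$. Then $\langle U\rangle=1$, the variables $U^2$ are uniformly integrable, and
$$\langle U^2\rangle\to(1+\sigma^2)/(1-\sigma^2R).$$

In the expansion (5) of $Z_N$, the terms with an index in $(n,N-n)$ have total squared norm at most
$$C\sum_{n<k<N-n}m_k(2)m_{N-k}(2)=O(N^{-2}n^{-1}).$$
By (1), the other coefficients are those of $u(N)S_nU$, up to factors $1+O(n/N)$. Therefore
$$\|Z_N/u(N)-S_nU\|_2=O(N^{-1/4}).$$

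Let $S'$ be the part of $S_N$ with no contact in $[N-n,N]$. The pair $(S_n,S')$ is independent of $U$, and $\bar K(N)\le S'\le S_N$. Furthermore,
$$\|S'-S_n\|_2\le\|S_{N-n-1}-S_n\|_2+\sum_{k=N-n}^N\|Z_k\|_2=O(N^{-1/4}),$$
and $\langle S_N-S'\rangle=O(N^{-1/2})$.

Division by $S'$ costs only a factor $O(\ln N)$. So $Z_N/(u(N)S')-U\to0$ in $L^2$, and $S'/S_N\to1$ in probability. Uniform integrability gives $P(N)/u(N)-U\to0$ in $L^2$, which proves (7).

(iii) For binary disorder $\sigma=\tanh\Delta<1$, so it suffices to show $R<1$. That bounded disorder may remain square integrable at all temperatures was noted, for other loop laws, in Ref. [14].

In B,
$$u(n)=\sum_k\Big[2^{-n}\binom nk\Big]^3\le\sqrt{\frac2{\pi n}}\,\frac1{\sqrt{\pi n}},$$
so $R\le1/3$.

In A2 the characteristic function of a step is $1-\frac12\sum_{i=1}^2\sin^2(k_i/2)$. On $[-\pi,\pi]^2$ it lies between 0 and $e^{-|k|^2/2\pi^2}$. Thus $u$ is nonincreasing and $u(n)\le\pi/(2n)$. Its first three values are $1/2$, $5/16$ and $7/32$, so
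$$R\le\frac14+\frac{25}{256}+5\cdot\frac{49}{1024}+\frac{\pi^2}{28}<0.95 .$$

For Gaussian disorder $\sigma^2=e^{\Delta^2}-1$, which identifies $\Delta_2$. We use hypercontractivity, as Junk did for bulk disorder [11]. For $\Delta<\Delta'$, the Ornstein–Uhlenbeck operator of correlation $\Delta/\Delta'$ maps $Z_n(\Delta')$ to $Z_n(\Delta)$. Nelson's inequality [17] gives
$$\|Z_n(\Delta)\|_q\le\|Z_n(\Delta')\|_p\quad\text{when }(q-1)\Delta^2=(p-1)\Delta'^2 .$$
Hence $\Delta^2(\kappa-1)$ is nonincreasing. Together with $\kappa>1$ and (ii), this proves the remaining assertions. ∎

We now turn to A1. Put
$$g(x)=-\langle\ln(1+x\zeta)\rangle,\qquad a_n=\langle g(Q_n)\rangle=\langle\ln S_{n-1}\rangle-\langle\ln S_n\rangle .$$
The last equality follows from (4). It is the pinning analogue of the relation between free energy and replica overlap [18].

**Theorem 2 (A1).**

(i) For every $\Delta>0$,
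$$\lim_{N\to\infty}N\langle g(Q_N)\rangle=\tfrac12 .\tag{12}$$
Moreover, $\langle P(N)^2\rangle_c\asymp1/N$ and $\langle P(N)\rangle=O(\ln N/N)$. The upper and lower limits of $\Delta^2N\langle P(N)^2\rangle_c$ as $N\to\infty$ both tend to 1 as $\Delta\to0$.

(ii) Let $\Delta\to0$ and $N\to\infty$ with $3\Delta^2\ln N/(2\pi)\to x\in[0,\infty]$. Then
$$\Delta^2N\langle P(N)^2\rangle_c\longrightarrow\begin{cases}0,&x<1,\\1,&x>1.\end{cases}$$

For binary disorder, (12) reads $-N\langle\ln(1-Q_N^2\tanh^2\Delta)\rangle\to1$.

To relate $a_n$ to the fluctuations, note that $g(0)=g'(0)=0$. For $0\le x\le1$,
$$\Big\langle\frac{\zeta^2}{\max(1,w)^2}\Big\rangle\le g''(x)\le\Big\langle\frac{\zeta^2}{\min(1,w)^2}\Big\rangle .$$
Also $P(n)/Q_n$ lies between $\min(1,w_n)$ and $\max(1,w_n)$, and $w_n$ is independent of $Q_n$. Uniformly in $n$, we conclude that
$$\langle P(n)^2\rangle\asymp a_n\ \ (\Delta\text{ fixed}),\qquad \Delta^2\langle P(n)^2\rangle=(2+o(1))a_n\ \ (\Delta\to0).\tag{13}$$

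**Lemma 5.** Both $a_n$ and $\langle P(n)\rangle$ are nonincreasing in $n$.

*Proof.* The distance between the chains has a tridiagonal transition matrix. Its diagonal entries are $2/3$, and its other entries are at most $1/3$. So all its $2\times2$ minors are nonnegative. By the Cauchy–Binet formula, this property survives products and multiplication by the diagonal matrices of weights.

Let $T$ be the transfer matrix from length 1 to length $n$, containing $w_2,\dots,w_{n-1}$. Then $T(x,0)T(0,y)\le T(0,0)T(x,y)$. Summing over $y$,
$$\frac{T(x,0)}{\sum_yT(x,y)}\le\frac{T(0,0)}{\sum_yT(0,y)}.$$
Now $Q_n$ is a weighted average of the left side over $x$, and the right side has the law of $Q_{n-1}$. Both $g(Q_n)$ and $P(n)$ increase with $Q_n$. ∎

The next estimate is the standard rare stretch argument [19]. Let $Z_n^h$ denote $Z_n$ with an extra factor $e^h$ per contact.

**Lemma 6.** For $h=h_c(\Delta)$ and $n\ge1$, $\langle(Z_n^h)^{1/2}\rangle\le Cn$, uniformly for bounded Δ.

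*Proof.* Divide the line into blocks $\{j,\dots,j+n\}$. Call a block good if $Z^h_{j,j+n}\ge t$, and let $r$ be the probability of this event. Keep only paths that jump from the end of each good block to the start of the next one.

The mean jump length is at most $(n+1)/r$, and $K(m)\ge cm^{-3/2}$. The entry weight $w_j$ is independent of goodness, with $\langle\ln w_j\rangle=-\lambda$. The free energy vanishes at $h_c$. So, if $r>0$, the law of large numbers and Jensen's inequality give
$$0\ge\ln t-\lambda+\ln c-\tfrac32\ln\frac{n+1}r .$$
Thus $\mathbb P(Z_n^h\ge t)\le Cnt^{-2/3}$. Integrating this tail proves the lemma. ∎

**Lemma 7.** Let $N\to\infty$, with Δ bounded and possibly depending on $N$. Suppose $h_c\sqrt N/(\ln N)^3\to\infty$. Then $Na_N\to1/2$ and $\langle P(N)\rangle\le C\ln N/(h_cN)$.

*Proof.* Put $D=\lceil20\ln N/h_c\rceil$ and $\Xi=\sum_{j\le2N}Z_j^{>D}$. Since $Z_j^{>D}\le e^{-h_cD}Z_j^{h_c}$, Lemma 6 gives
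$$\langle\Xi^{1/2}\rangle\le CN^{-8}.\tag{14}$$

We first choose a good intermediate length. Put $A_M=\sum_{j\le M}Z_j\ge1$ and $M_0=\lceil N/\ln N\rceil$. By (2),
$$\sum_{M=M_0}^{2M_0}\frac{S_M}{A_M}\le\sum_{j\le2M_0}\frac{Z_j}{A_j}\sum_{i\le2M_0}\bar K(i)\le C\sqrt{M_0}\,(1+\ln A_{2M_0}).$$
Since $\langle\ln A_{2M_0}\rangle\le\ln(2M_0+1)$, some deterministic $M\in[M_0,2M_0]$ satisfies
$$\epsilon_N:=\langle S_M/A_M\rangle\le C(\ln N)^{3/2}/\sqrt N .$$
By hypothesis, $D\epsilon_N\to0$ and $D/\sqrt N\to0$. We shall also use
$$\mathbf P(\tau_D>m)\le \frac{D\,\mathbf E\min(\tau_1,m+1)}{m+1}\le\frac{CD}{\sqrt{m+1}}.\tag{15}$$

Let $N/2\le N'\le2N$, and split $S_{N'}$ into three parts.

- Paths with no contact after $M$ contribute $(1+o(1))A_M\bar K(N')$, with a deterministic bound on the error.
- Among the others, those with more than $D$ contacts contribute at most Ξ.
- Call the rest $S^{\rm late}$.

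Decompose $S^{\rm late}$ at the last contact $j\le M$ and the first contact $k>M$:
$$\langle S^{\rm late}\mid\mathcal F_M\rangle\le\sum_{j\le M}Z_j\sum_{k=M+1}^{N'}K(k-j)\,\mathbf P(\tau_D>N'-k)\le CD\Big(\frac{S_M}{\sqrt N}+\frac{A_M}N\Big).$$
The first term bounds $k\le N'/2$, using (15) and $\sum_{k>M}K(k-j)=\bar K(M-j)$. The second bounds $k>N'/2$, using (15) and $K(k-j)\le CN^{-3/2}$. Consequently
$$\Big\langle\frac{S^{\rm late}}{A_M\bar K(N')}\Big\rangle\le C\Big(D\epsilon_N+\frac D{\sqrt N}\Big)\to0 .$$

Use $\ln(1+y)\le y$ for this part, and $\ln(1+y)\le\sqrt y$ with (14) for Ξ. Uniformly in $N'$,
$$\langle\ln S_{N'}\rangle=\langle\ln A_M\rangle+\ln\bar K(N')+o(1).$$
The first term does not depend on $N'$. Hence, for $1<s\le2$,
$$\sum_{N<n\le sN}a_n\to\tfrac12\ln s,\qquad \sum_{N/s<n\le N}a_n\to\tfrac12\ln s .$$
Applying Lemma 5 and letting $s\downarrow1$ gives $Na_N\to1/2$.

For the mean, let $N/2<k\le N$. Then
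$$P(k)\le\frac{Z_k^{\le D}}{A_M\bar K(N)}+\Big(\frac\Xi{\bar K(N)}\Big)^{1/2}.$$
A path is counted at most $D$ times in $\sum_kZ_k^{\le D}$. If it is counted, then either its first contact after $M$ lies beyond $N/4$, or the $D$ gaps following that contact total more than $N/4$. By (15),
$$\Big\langle\sum_kZ_k^{\le D}\Bigm|\mathcal F_M\Big\rangle\le\frac{CD(A_M+DS_M)}{\sqrt N}.$$
With (14), this gives $\sum_k\langle P(k)\rangle\le CD$. Lemma 5 now yields $\langle P(N)\rangle\le CD/N$. ∎

*Proof of Theorem 2.* By (3), Lemma 7 applies both at fixed Δ and in the joint limit with $x>1$. In either case $\langle P(N)\rangle^2=o(1/N)$. Equation (13) then gives (i) and the case $x>1$ of (ii).

Let $x<1$, and put $R_N=\sum_{n=1}^Nu(n)^2$, so that $\sigma^2R_N\to x$. By (5), $\langle S_n^2\rangle\le(1-\sigma^2R_N)^{-1}$ for $n\le N$. If $r$ gaps total more than $N/2$, one of them exceeds $N/(2r)$. Hence (6) gives
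$$\delta_N:=\sum_{N/2<k\le N}\sigma^2\langle\hat Z_k^2\rangle\le C\sigma^2\sum_{r\ge1}r(\sigma^2R_N)^{r-1}\ln(2r)\to0 .$$

Let $V$ be the largest essential supremum, over $n\le N$, of $\langle\sum_{n<k\le N}g(Q_k)\mid\mathcal F_n\rangle$. We show that $V$ stays bounded. Decomposing at the first contact after $n$ and using convexity, the conditional variance $v$ of $S_N/S_n$ is bounded by a constant.

Stop at the first $k$ with $S_k\le S_n/2$. Up to and including that length, $g(Q_k)\le C\sigma^2\hat Z_k^2/S_n^2$. By (4), these terms have total conditional mean at most $Cv$. The one-sided Kolmogorov inequality bounds the conditional probability of stopping by $v/(v+1/4)\le1-c$. Thus $V\le C+(1-c)V$, and $V$ is bounded.

Now let $T$ be the first $k$ with $S_k\le e^{-y}$. Optional stopping gives $-\langle\ln S_{T\wedge N}\rangle\le V$ and $\langle\ln^+S_{T\wedge N}\rangle\le1$. So $\mathbb P(T\le N)\le(V+1)/y$. Separating $k\le T$ from $k>T$ and using Lemma 5,
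$$\frac N2a_N\le\sum_{N/2<k\le N}a_k\le Ce^{2y}\delta_N+\frac{V(V+1)}y .$$
Let $N\to\infty$ and then $y\to\infty$. We get $Na_N\to0$, and (13) finishes the proof. ∎

In summary, the fluctuation exponent is $\min(2,\kappa)$ for A2 and B, and 1 for A1. For the binary versions of A2 and B simulated in Ref. [3], the amplitude (7) is analytic at every Δ, so the reported transition does not occur. Gaussian disorder does reach the second moment threshold. Beyond it the exponent varies continuously, while the survival partition function keeps a nonzero limit. For A1, the exponential length scale predicted by the RG is visible in the quenched fluctuations, with $\ln\xi_\parallel\sim2\pi/(3\Delta^2)$. We have not determined the subpolynomial corrections for $\sigma^2R\ge1$, a closed formula for κ, or the profile inside the window $x=1$.
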